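\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\E}{\mathop{\mathbb E}\displaylimits}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Slow Variation and Shrinking Sectors]{Slow Variation and Ergodic Averages\\ over Shrinking Sectors of $\mathbb Z[i]$}
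\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burgin and Giannitsi proved that, in a uniquely ergodic system, averages along $\Omega$ over a sector of Gaussian integers converge uniformly even when the width of the sector shrinks subpolynomially. We give a short elementary proof. The only result about primes that it quotes is Mertens' estimate. Prime counts in narrow sectors and the matching of primes with semiprimes are replaced by one Bessel inequality and the connectedness of an annulus.

The same argument gives a rate of shift invariance for $\Omega$. It also extends the sector--disk comparison for finitely generated multiplicative actions to the subpolynomial range, which answers a question of Burgin and Giannitsi. A separate short argument recovers their power saving in the logarithmic range.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

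We consider ergodic averages along the number of prime factors of a Gaussian integer that is confined to a thin sector. Burgin and Giannitsi \cite{BG26} showed that these averages converge in every uniquely ergodic system, provided the width of the sector decays more slowly than every power of the norm cutoff. Our purpose is to give a simpler proof.

The obstacle is that a thin sector can detect irregularities of the primes at the scale of its own width. In \cite{BG26} such irregularities are excluded by Stucky's asymptotic formula for primes in small cells \cite{Stu21}, and a delicate construction then pairs semiprimes with primes, cell by cell. We use neither step. It is enough to know that the primes do not cluster by more than a constant factor, and this follows in a few lines from an inequality that we need anyway.

For nonzero $n\in\Z[i]$, put $\N(n):=|n|^2$ and let $\Omega(n)$ count its Gaussian prime factors with multiplicity. Set
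\[
K_{s,\gamma}(N):=\{n\in\Z[i]: 0<\N(n)\le N,\ \arg(n)\in[s,s+\gamma) \bmod 2\pi\},\qquad B_N:=K_{0,2\pi}(N).
\]
The symbol $\E$ denotes the mean over a finite set. We call a sequence $(\gamma_N)$ of positive numbers \emph{subpolynomial} if $\gamma_N\to0$ and $\log(1/\gamma_N)=o(\log N)$. The following is the principal theorem of \cite{BG26}.

\begin{mainthm}\label{thm:A}
Let $T$ be a continuous self-map of a compact metric space $X$ with exactly one invariant Borel probability measure $\mu$. If $(\gamma_N)$ is subpolynomial and $f\in C(X)$, then
\[
\lim_{N\to\infty}\ \sup_{\gamma_N\le\gamma\le2\pi}\ \sup_{s\in[0,2\pi)}\ \sup_{x\in X}\left|\E_{n\in K_{s,\gamma}(N)}f(T^{\Omega(n)}x)-\int_Xf\,d\mu\right|=0 .
\]
\end{mainthm}

As in \cite{BG26}, this is deduced from the shift invariance of the distribution of $\Omega$, which we obtain with a rate. Let $p(E,k)$ be the proportion of $n\in E$ with $\Omega(n)=k$. For $N\ge3$ and $0<\gamma\le2\pi$, put
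\[
L=L(N,\gamma):=\log\left(\frac{\log N}{\log(20/\gamma)}\right).
\]
If $(\gamma_N)$ is subpolynomial, then $L(N,\gamma)\to\infty$ uniformly for $\gamma_N\le\gamma\le2\pi$.

\begin{mainthm}\label{thm:B}
There is an absolute constant $L_0$ such that, whenever $L(N,\gamma)\ge L_0$, every set $K_{s,\gamma}(N)$ is nonempty and satisfies
\[
\sum_{k\ge0}\big|p(K_{s,\gamma}(N),k)-p(K_{s,\gamma}(N),k+1)\big|\lesssim L(N,\gamma)^{-1/2}.
\]
In particular, for subpolynomial $(\gamma_N)$ the sum tends to zero uniformly in $s$ and in $\gamma\in[\gamma_N,2\pi]$.
\end{mainthm}

The method also applies to multiplicative actions, for which we follow the terminology of \cite{BR22,BG26}. Let $\mathcal P$ be the set of prime elements of $\Z[i]$, with associates counted separately.

\begin{definition}
A \emph{multiplicative system} $(Y,S)$ consists of a compact metric space $Y$ and continuous maps $S_n:Y\to Y$, for $n\in\Z[i]\setminus\{0\}$, with $S_1=\mathrm{id}$ and $S_{mn}=S_m\circ S_n$.
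\begin{enumerate}[label=(\alph*)]
\item Its \emph{generators} are the distinct maps among the $S_p$, $p\in\mathcal P$.
\item A Borel probability measure \emph{pretends to be invariant} if it is preserved by $S_p$ for all $p\in\mathcal P$ outside a set on which $\sum\N(p)^{-1}$ converges.
\item The system is \emph{strongly uniquely ergodic} if there is exactly one such measure.
\end{enumerate}
\end{definition}

\begin{mainthm}\label{thm:C}
Let $(Y,S)$ have at most $d$ generators, let $g\in C(Y)$, and put
\[
\Delta(N,\gamma):=\sup_{s\in[0,2\pi)}\ \sup_{y\in Y}\left|\E_{n\in K_{s,\gamma}(N)}g(S_ny)-\E_{n\in B_N}g(S_ny)\right|.
\]
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $L(N,\gamma)\ge L_0$, then $\Delta(N,\gamma)\lesssim_d\|g\|_\infty L(N,\gamma)^{-1/2}$.
\item Let $A_d:=(1-\sinc(\pi/4d))/128$, where $\sinc(t):=\sin(t)/t$. If $N$ exceeds an absolute constant and $\gamma\ge(\log N)^{-A_d}$, then $\Delta(N,\gamma)\lesssim\|g\|_\infty(\log N)^{-31A_d}$.
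\end{enumerate}
\end{mainthm}

Part (a) gives a positive answer to the second question in \cite[Section 5]{BG26}. Part (b) is the sector--disk theorem of \cite{BG26}, where the exponent is $A_d/(2d+2)$ in place of $31A_d$.

\begin{mainthm}\label{thm:D}
Let $(Y,S)$ be strongly uniquely ergodic with finitely many generators, and let $\nu$ be the measure that pretends to be invariant. If $(\gamma_N)$ is subpolynomial and $g\in C(Y)$, then
\[
\lim_{N\to\infty}\ \sup_{\gamma_N\le\gamma\le2\pi}\ \sup_{s\in[0,2\pi)}\ \sup_{y\in Y}\left|\E_{n\in K_{s,\gamma}(N)}g(S_ny)-\int_Yg\,d\nu\right|=0 .
\]
\end{mainthm}

In \cite{BG26} this is proved for fixed $y$ and $\gamma\ge(\log N)^{-A_d}$. Thus Theorems \ref{thm:A}--\ref{thm:D} contain all four main theorems of that paper.

\medskip

Over the positive integers, the analogue of Theorem \ref{thm:A} is due to Bergelson and Richter \cite{BR22}, and Richter \cite{Ric21} gave an elementary proof of the underlying shift invariance. Both arguments match primes with almost primes. Donoso, Le, Moreira, and Sun \cite{DLMS24} treated dilates of a fixed region in $\Z[i]$, using Hecke's theorem on the angles of Gaussian primes. C\'espedes and Donoso \cite{CD26} treated ideals of bounded norm in any number field, using Sath\'e--Selberg estimates. Other recent proofs of Liouville cancellation over $\Z$ include \cite{McN21,Kol26}.

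Our proof is closest to older work of Hildebrand \cite{Hil86a,Hil86b}. He used the large sieve to show that mean values of real multiplicative functions vary slowly with the cutoff, and so obtained new proofs of the prime number theorem and of Wirsing's theorem. The plan of deriving slow variation first and cancellation second is his. Proposition \ref{prop:slow} is a planar counterpart of his estimate, with an error term of the same shape. Playing intermediate values against an upper bound for primes is also a familiar device in elementary proofs of the prime number theorem, and we claim no novelty for this mechanism in one dimension. What we add is its use with a complex dilation parameter, so that rotations are controlled together with changes of scale, and for arbitrary bounded functions of $\Omega$.

The remaining tools are classical, and we include their proofs. Lemma \ref{lem:bessel} is a form of the large sieve, written with normalized Ramanujan sums in the manner of Selberg. Lemma \ref{lem:elliott} is Elliott's dual of the Tur\'an--Kubilius inequality \cite[Lemma 4.7]{Ell79}. The passage from shift invariance to convergence is the one in \cite{BR22,BG26}. For Theorem \ref{thm:C}(b) we combine Wirsing's integral-equation method \cite{Wir67} with a phase inequality from \cite[Section 3.1]{BG26}; compare Hall and Tenenbaum \cite{HT91}.

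\medskip
\noindent\textbf{Proof Outline}\\
Fix a bounded real sequence $b$ and a sector. Let $F_j(z)$ be the average of $b(\Omega(n)+j)$ over those $n$ for which $zn$ lies in the sector, where $z$ is a \emph{complex} parameter. We want $F_0(1)\approx F_1(1)$. Elliott's inequality says that $F_j(z)\approx F_{j+1}(zp)$ for most primes $p$. In particular $F_0(1)\approx F_1(p)$ for some small prime $p$, so it suffices to show that $F_1$ is nearly constant on an annulus containing $1$ and $p$.

Suppose that $F_1(z)\approx\tau$. Then $F_2\approx\tau$ near $zp$ for most large primes $p$. Since primes do not cluster, these neighborhoods fill a positive proportion of a fixed larger annulus. There is room for only boundedly many disjoint sets of this size, so $F_1$ takes only boundedly many essentially different values. But $F_1$ has only tiny jumps, and its domain is connected. Hence it is nearly constant.

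\medskip

We close the introduction with notation and two standard estimates. We write $U\lesssim V$ for $U=O(V)$, with absolute constants unless a subscript shows otherwise. In sums, $n$ runs over nonzero Gaussian integers and $p$ over $\mathcal P$. Area measure on $\C$ is written $dw$. For a function $\alpha$ on $\Z[i]\setminus\{0\}$, put
\[
\alpha_p(n):=\alpha(pn).
\]

A \emph{circular sector} $V\subset\C$ may have any vertex and any opening angle, so disks are included. If its radius is $r$, its boundary has length $O(r)$. Hence $O((\rho+1)(r+\rho+1))$ lattice points lie within distance $\rho$ of the boundary, and comparison with unit squares gives
\begin{equation}\label{eq:lattice}
\sum_{n\in V}1=\area(V)+O(r+1).
\end{equation}
Mertens \cite{Mer74} proved by elementary means that the reciprocals of the rational primes $q\le x$ with $q\equiv1\pmod 4$ sum to $\frac12\log\log x+O(1)$. Each such $q$ is the norm of eight elements of $\mathcal P$, and the other Gaussian primes have a convergent reciprocal-norm sum. Therefore
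\begin{equation}\label{eq:mertens}
\sum_{|p|\le x}\frac1{\N(p)}=4\log\log x+O(1)\qquad(x\ge2).
\end{equation}

\section{Proof for the \texorpdfstring{$\Omega$}{Omega} Averages}\label{sec:omega}

\subsection{Auxiliary Results}\label{sec:aux}

For a squarefree ideal $\fd$ of $\Z[i]$, define the following products over its prime ideal factors:
\[
\psi_\fd(n):=\prod_{\fp\mid\fd}\big(1-\N(\fp)\one_{n\in\fp}\big),\qquad \varphi(\fd):=\prod_{\fp\mid\fd}\big(\N(\fp)-1\big).
\]
These functions are almost orthogonal on a large sector.

\begin{lemma}\label{lem:bessel}
Let $V$ be a circular sector of radius $r\ge1$, and let $R\ge1$ satisfy $rR^5\le\area(V)$. Then, for all complex numbers $a(n)$,
\[
\sum_{\substack{\fd\text{ squarefree}\\ \N(\fd)\le R}}\frac1{\varphi(\fd)}\Big|\sum_{n\in V}a(n)\psi_\fd(n)\Big|^2\lesssim\area(V)\sum_{n\in V}|a(n)|^2 .
\]
\end{lemma}

Its first consequence is a Brun--Titchmarsh bound.

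\begin{lemma}\label{lem:BT}
Any disk of radius $r\ge2$ contains $O(r^2/\log r)$ Gaussian primes.
\end{lemma}

Now fix $N,s,\gamma$ with $L=L(N,\gamma)\ge L_0$, where $L_0$ is a large absolute constant. Since $20/\gamma>e$, we have $L\le\log\log N$, so $N$ is large as well. Put
\[
\eps:=L^{-1/2},\qquad \ell:=e^{L/2},\qquad W:=N^{1/\ell}=(20/\gamma)^{\ell},\qquad Z:=N^{1/30}.
\]
Then
\begin{equation}\label{eq:params}
\gamma^{-1}\le W\le Z,\qquad \gamma^{-1}W^{-1/2}\le e^{1-\ell/2}\le\eps .
\end{equation}
Moreover $\log W\ge\ell$ and $\log Z/\log W=\ell/30$, so \eqref{eq:mertens} gives
\begin{equation}\label{eq:mass}
\sum_{|p|\le W}\frac1{\N(p)}\ge L,\qquad\sum_{W<|p|\le Z}\frac1{\N(p)}\ge L .
\end{equation}

Let $\Sigma:=\{w\in\C:0<|w|^2\le N,\ \arg(w)\in[s,s+\gamma)\}$. For $\alpha:\Z[i]\setminus\{0\}\to[-1,1]$ and $z\in\C\setminus\{0\}$, define
\[
F_\alpha(z):=\frac1{\area(z^{-1}\Sigma)}\sum_{n\in z^{-1}\Sigma}\alpha(n)=\frac{2|z|^2}{\gamma N}\sum_{n:\ zn\in\Sigma}\alpha(n).
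\]
If $|z|\le2Z^2$, the sector $z^{-1}\Sigma$ has radius $r=\sqrt N/|z|\ge W$ and area $\gamma r^2/2$. By \eqref{eq:lattice} and \eqref{eq:params}, the number of lattice points in it is $1+O(\eps)$ times its area. In particular $F_\alpha(z)=O(1)$, the set $K_{s,\gamma}(N)$ is nonempty, and
\begin{equation}\label{eq:F1}
F_\alpha(1)=\E_{n\in K_{s,\gamma}(N)}\alpha(n)+O(\eps).
\end{equation}
The next two lemmas hold for every $\alpha$ with values in $[-1,1]$.

\begin{lemma}\label{lem:local}
If $0<|u|,|v|\le2Z^2$ and $|v/u-1|\le W^{-1/2}$, then $F_\alpha(v)=F_\alpha(u)+O(\eps)$.
\end{lemma}

\begin{lemma}\label{lem:elliott}
If $1\le|z|\le W$, then
\[
\sum_{|p|\le Z}\frac{|F_\alpha(z)-F_{\alpha_p}(zp)|^2}{\N(p)}\lesssim1 .
\]
\end{lemma}

The key step is the following slow variation estimate. Theorems \ref{thm:A} and \ref{thm:B} need only the case $d=1$.

\begin{proposition}\label{prop:slow}
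Let $\alpha$ take values in $[-1,1]$, and suppose that there are at most $d$ distinct functions among the $\alpha_p$, $p\in\mathcal P$. Then
\[
F_\alpha(z)=F_\alpha(1)+O_d(\eps)\qquad\text{whenever }1\le|z|\le W .
\]
\end{proposition}

\subsection{Proofs of the Auxiliary Results}

\begin{proof}[Proof of Lemma \ref{lem:bessel}]
Let $\fd,\fd'$ be squarefree of norm at most $R$. Each has at most $R$ divisors, so $\psi_\fd\psi_{\fd'}$ expands into at most $R^2$ terms $c\,\one_{m\mid n}$ with $|c|\le R^2$. By \eqref{eq:lattice} for $m^{-1}V$, the sector $V$ contains $\area(V)/\N(m)+O(r)$ multiples of $m$. Hence the sum of $\psi_\fd\psi_{\fd'}$ over $V$ is $\area(V)$ times its mean over the residues modulo $\fd\fd'$, plus $O(rR^4)$. By the Chinese remainder theorem, the factors $1-\N(\fp)\one_{n\in\fp}$ are independent on these residues. They have mean $0$ and variance $\N(\fp)-1$. Thus
\[
\sum_{n\in V}\psi_\fd(n)\psi_{\fd'}(n)=\area(V)\varphi(\fd)\one_{\fd=\fd'}+O(rR^4).
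\]
There are $O(R)$ ideals $\fd$, so the Gram matrix of the vectors $\psi_\fd/\sqrt{\varphi(\fd)}$ has operator norm at most $\area(V)+O(rR^5)\lesssim\area(V)$. This norm is the best constant in the stated inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:BT}]
Apply Lemma \ref{lem:bessel} to the disk, with $R=r^{1/5}$ and with $a$ the indicator of the primes of norm greater than $R$. Suppose that the disk contains $Q$ such primes. Every $\psi_\fd$ with $\N(\fd)\le R$ equals $1$ at each of them, so
\[
Q^2\sum_{\fd}\frac1{\varphi(\fd)}\lesssim r^2Q .
\]
Now $1/\varphi(\fd)$ is the sum of $1/\N(\mathfrak a)$ over the ideals $\mathfrak a$ with radical $\fd$. The sum over $\fd$ is therefore at least $\sum_{\N(\mathfrak a)\le R}1/\N(\mathfrak a)\gtrsim\log R$. Hence $Q\lesssim r^2/\log r$. There are only $O(R)$ primes of norm at most $R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
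Put $\delta:=W^{-1/2}$, and let $r\ge W$ be the radius of $V:=u^{-1}\Sigma$. If $n$ is counted in just one of $F_\alpha(u)$ and $F_\alpha(v)$, then just one of $n$ and $nv/u$ lies in $V$. In that case $|n|\le2r$, and $n$ is within distance $2\delta r$ of the boundary of $V$. There are $O(\delta r^2)$ such points, which is $O(\delta/\gamma)$ times $\area(V)$. The two normalizing areas differ by a factor $1+O(\delta)$. Finally, $\delta\lesssim\delta/\gamma\le\eps$ by \eqref{eq:params}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:elliott}]
Take $V=z^{-1}\Sigma$, $a=\alpha$, and $R=Z^2$ in Lemma \ref{lem:bessel}. This is allowed, because \eqref{eq:params} gives
\[
\frac{\area(V)}r=\frac{\gamma\sqrt N}{2|z|}\ge\frac{\sqrt N}{2Z^2}\ge N^{1/3}=R^5 .
\]
For every $p\in\mathcal P$, writing the multiples of $p$ as $pm$ shows that
\[
\sum_{n\in V}\alpha(n)\psi_{(p)}(n)=\area(V)\big(F_\alpha(z)-F_{\alpha_p}(zp)\big).
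\]
Keep only the terms of Lemma \ref{lem:bessel} with $\fd$ prime, and divide by $\area(V)^2$. Since each prime ideal has four generators and $V$ contains $O(\area(V))$ lattice points, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slow}]
By \eqref{eq:mass} and the pigeonhole principle, there are a function $\beta$ and a set $P$ of primes with $W<|p|\le Z$ such that $\alpha_p=\beta$ for all $p\in P$, and $\sum_{p\in P}\N(p)^{-1}\ge L/d$. Consider the annuli
\[
H:=\{z:1\le|z|\le W\},\qquad H':=\{w:W/2\le|w|\le2Z^2\}.
\]
Give $H'$ the measure $d\sigma(w):=dw/(|w|^2\log|w|)$. Its total mass is
\[
\sigma(H')=2\pi\log\frac{\log(2Z^2)}{\log(W/2)}\lesssim L .
\]
Let $I$ be the open interval between the infimum and the supremum of $F_\alpha$ on $H$. We claim that there is a constant $C$, depending only on $d$, such that
\begin{equation}\label{eq:level}
\sigma\{w\in H':|F_\beta(w)-\tau|\le C\eps\}\gtrsim_dL\qquad\text{for every }\tau\in I .
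\end{equation}
Granting this, integrate over $\tau\in I$. For each $w$, the condition holds on a set of $\tau$ of length at most $2C\eps$. Fubini's theorem gives $|I|\,L\lesssim_d\eps\,\sigma(H')\lesssim\eps L$. Thus $|I|\lesssim_d\eps$, which is the proposition.

To prove \eqref{eq:level}, fix $\tau\in I$. The sets $\{F_\alpha<\tau\}$ and $\{F_\alpha\ge\tau\}$ split the connected set $H$ into two nonempty parts, so some $z\in H$ lies in the closure of both. By Lemma \ref{lem:local}, $F_\alpha(z)=\tau+O(\eps)$.

By Lemma \ref{lem:elliott}, the primes $p\in P$ with $|F_\alpha(z)-F_\beta(zp)|>C_1\eps$ have reciprocal-norm sum $O(L/C_1^2)$. Choose $C_1=C_1(d)$ so that this is at most $L/(2d)$, and let $P'$ consist of the other primes of $P$. Let $D_p$ be the disk with center $p$ and radius $|p|^{1/2}$, and put $U:=\bigcup_{p\in P'}D_p$. Both $U$ and $zU$ lie in $H'$. For $p\in P'$ and $w\in D_p$ we have $|w/p-1|\le W^{-1/2}$, so Lemma \ref{lem:local} gives
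\[
F_\beta(zw)=F_\beta(zp)+O(\eps)=\tau+O_d(\eps).
\]
It therefore suffices to show that $\sigma(zU)\gtrsim_dL$.

If $w\in D_p$, then $|p|/2\le|w|\le2|p|$ and $|p-w|\le2|w|^{1/2}$. By Lemma \ref{lem:BT}, each $w\in U$ lies in $O(|w|/\log|w|)$ of the disks. Since $\area(D_p)=\pi|p|$, we obtain
\[
\frac L{2d}\le\sum_{p\in P'}\frac1{|p|^2}\lesssim\sum_{p\in P'}\int_{D_p}\frac{dw}{|w|^3}\lesssim\int_U\frac{dw}{|w|^2\log|w|}=\sigma(U).
\]
The measure $dw/|w|^2$ is invariant under multiplication by $z$, and $\log|zw|\le3\log|w|$ on $U$. Hence $\sigma(zU)\ge\sigma(U)/3$, and \eqref{eq:level} follows.
\end{proof}

\subsection{Shift Invariance}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $b:\Z_{\ge0}\to[-1,1]$, and put $\alpha(n):=b(\Omega(n))$ and $\beta(n):=b(\Omega(n)+1)$. Then $\alpha_p=\beta$ for every prime $p$, and $\beta_p$ does not depend on $p$. By Lemma \ref{lem:elliott} with $z=1$ and the first inequality in \eqref{eq:mass}, some prime $p$ with $|p|\le W$ satisfies $F_\alpha(1)=F_\beta(p)+O(\eps)$. By Proposition \ref{prop:slow}, $F_\beta(p)=F_\beta(1)+O(\eps)$. In view of \eqref{eq:F1}, this proves
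\begin{equation}\label{eq:shift}
\E_{n\in K_{s,\gamma}(N)}\big(b(\Omega(n)+1)-b(\Omega(n))\big)=O(L^{-1/2}).
\end{equation}
Take $b(0)=0$, and let $b(k+1)$ be the sign of $p(K_{s,\gamma}(N),k)-p(K_{s,\gamma}(N),k+1)$. The left side of \eqref{eq:shift} is then the sum in the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take any $N_j\to\infty$, any widths $\gamma_j'\in[\gamma_{N_j},2\pi]$, any angles $s_j$, and any points $x_j\in X$. Let $\mu_j$ be the distribution of $T^{\Omega(n)}x_j$ for $n$ uniform in $K_{s_j,\gamma_j'}(N_j)$. For continuous $h:X\to[-1,1]$, apply \eqref{eq:shift} with $b(k)=h(T^kx_j)$. Since $L(N_j,\gamma_j')\to\infty$, we get
\[
\int_X(h\circ T-h)\,d\mu_j\longrightarrow0 .
\]
Every weak-$*$ limit point of $(\mu_j)$ is therefore $T$-invariant, and so equals $\mu$. By compactness, $\mu_j\to\mu$. As the sequences were arbitrary, the convergence is uniform.
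\end{proof}

\section{Proofs for Multiplicative Actions}

Throughout this section, $(Y,S)$ has at most $d$ generators. Let $\mathcal F$ be the family of functions $\alpha(n)=g(S_ny)$, where $y\in Y$ and $g\in C(Y)$ satisfies $\|g\|_\infty\le1$. For such a function, $\alpha_p(n)=g(S_nS_py)$. Hence the $\alpha_p$ belong to $\mathcal F$, and at most $d$ of them are distinct.

\subsection{The Subpolynomial Range}
We keep the notation of Section \ref{sec:aux}. By linearity, we may assume that $g$ takes values in $[-1,1]$.

\begin{proof}[Proof of Theorem \ref{thm:C}\textup{(a)}]
Proposition \ref{prop:slow} gives $F_\alpha(1)=F_\alpha(e^{i\theta})+O_d(\eps)$ for every $\theta$. Each $n\in B_N$ satisfies $e^{i\theta}n\in\Sigma$ for a proportion $\gamma/2\pi$ of the angles $\theta$. Averaging over $\theta$ therefore gives
\[
F_\alpha(1)=\frac1{\pi N}\sum_{n\in B_N}\alpha(n)+O_d(\eps).
\]
Now apply \eqref{eq:lattice} and \eqref{eq:F1}.
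\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Call a generator $R$ divergent if the reciprocal-norm sum over $P_R:=\{p:S_p=R\}$ is infinite. Fix such an $R$, and put $\alpha(n):=g(S_ny)$ and $\beta(n):=g(RS_ny)$. Both functions lie in $\mathcal F$, and $\alpha_p=\beta$ for $p\in P_R$. Lemma \ref{lem:elliott} with $z=1$, followed by Proposition \ref{prop:slow} for $\beta$, gives
\[
|F_\alpha(1)-F_\beta(1)|\lesssim_d\Bigg(\sum_{p\in P_R,\ |p|\le W}\frac1{\N(p)}\Bigg)^{-1/2}+\eps .
\]
Since $W\ge e^\ell$, the right side tends to zero uniformly in $y$, $s$, and $\gamma\ge\gamma_N$.

Form empirical measures along arbitrary sequences, as in the proof of Theorem \ref{thm:A}. By \eqref{eq:F1}, each weak-$*$ limit point is invariant under every divergent generator. The primes belonging to the finitely many other generators have a convergent reciprocal-norm sum. So each limit point pretends to be invariant and equals $\nu$.
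\end{proof}

\subsection{Angular Cancellation}
The rest of this section proves Theorem \ref{thm:C}(b) and is independent of Section \ref{sec:omega}. Here alone we use a prime number theorem, namely that of Kubilius \cite{Kub50}; see also \cite{Gar13} for the statement. It asserts that, for some absolute $c>0$ and uniformly over arcs $J$, the number of primes $p\in B_x$ with $\arg(p)\in J$ is
\[
\frac{2|J|}\pi\int_2^x\frac{dt}{\log t}+O\big(xe^{-c\sqrt{\log x}}\big).
\]
By partial summation,
\begin{equation}\label{eq:kubilius}
\frac14\sum_{p\in B_x,\ \arg(p)\in J}\log\N(p)=\frac{|J|\,x}{2\pi}+O\left(\frac x{(\log x)^6}\right)\qquad(x\ge2).
\end{equation}
Boundary conventions do not affect this estimate. Put $\kappa:=\sinc(\pi/4d)\in(1/2,1)$.

\begin{proposition}\label{prop:angular}
For $\alpha\in\mathcal F$, every integer $h\ne0$, and $x\ge e$,
\[
\Big|\sum_{n\in B_x}\alpha(n)e^{ih\arg(n)}\Big|\lesssim|h|\,x(\log x)^{\kappa-1}.
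\]
\end{proposition}

\begin{proof}
Let $M_\alpha(x)$ denote the sum, for any $x>0$, and put $m(x):=\sup_{\alpha\in\mathcal F}|M_\alpha(x)|$. We have $|B_x|=\pi x+O(\sqrt x)$ for all $x>0$. Hence $m(x)\lesssim x$, and $|M_\alpha(x')-M_\alpha(x)|\lesssim x'-x+\sqrt{x'}$ for $x<x'$.

Fix $x\ge e$ and $\alpha\in\mathcal F$. After multiplying $g$ by a unimodular constant, we may assume that $M_\alpha(x)\ge0$. Insert the identity
\[
\log x=\log\frac{x}{\N(n)}+\frac14\sum_{p}\sum_{k\ge1}\one_{p^k\mid n}\log\N(p)
\]
into the sum defining $M_\alpha(x)\log x$. The first term and the terms with $k\ge2$ contribute $O(x)$. List the functions $\alpha_p$ as $\beta_1,\dots,\beta_d$, allowing repetitions. Taking real parts, we find
\[
M_\alpha(x)\log x\le\frac14\sum_p\Phi(p)\log\N(p)+O(x),\qquad
\Phi(w):=\max_{j\le d}\re\Big(e^{ih\arg(w)}M_{\beta_j}\big(x/|w|^2\big)\Big).
\]
Note that $\Phi(w)=0$ for $|w|^2>x$.

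We replace the prime sum by an integral. For $2\le2^k\le x$, cut the annulus $2^k\le|w|^2<2^{k+1}$ into $k^4$ cells, using $k^2$ equal ranges for each of $|w|^2$ and $\arg(w)$. On this annulus $|\Phi|\lesssim x/2^k$, and on each cell $\Phi$ oscillates by $O(|h|x/(2^kk^2)+\sqrt{x/2^k})$. By \eqref{eq:kubilius}, the sum of $\frac14\log\N(p)$ over a cell is $\pi^{-1}$ times its area, plus $O(2^k/k^6)$. Replacing the sum over the annulus by $\pi^{-1}\int\Phi\,dw$ thus costs $O(|h|x/k^2+\sqrt{2^kx})$. These errors total $O(|h|x)$, so
\[
M_\alpha(x)\log x\le\int_2^x\frac1{2\pi}\int_0^{2\pi}\Phi(\sqrt v\,e^{i\theta})\,d\theta\,dv+O(|h|x).
\]

For fixed $v$, partition the circle according to which $j$ attains the maximum in $\Phi$, and let $\lambda_j$ be the measures of the parts. The integral of $\cos(h\theta+\theta_0)$ over a set of measure $\lambda$ is at most $2\sin(\lambda/2)$. By concavity of the sine on $[0,\pi]$,
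\[
\frac1{2\pi}\int_0^{2\pi}\Phi(\sqrt v\,e^{i\theta})\,d\theta\le\frac{m(x/v)}\pi\sum_{j\le d}\sin\frac{\lambda_j}2\le\sinc(\pi/d)\,m(x/v)\le\kappa\,m(x/v).
\]
Substitute $t=x/v$ and take the supremum over $\alpha$. For an absolute constant $C$ and all $x\ge e$, we obtain
\[
m(x)\log x\le\kappa\,x\,G(x),\qquad G(x):=C|h|+\int_1^x\frac{m(t)}{t^2}\,dt .
\]
Thus $G'(x)\le\kappa G(x)/(x\log x)$ almost everywhere, and so $G(x)\le G(e)(\log x)^\kappa\lesssim|h|(\log x)^\kappa$. The proposition follows.
\end{proof}

\subsection{The Logarithmic Range}

\begin{proof}[Proof of Theorem \ref{thm:C}\textup{(b)}]
Let $\alpha\in\mathcal F$, and put $\eta:=(\log N)^{(\kappa-1)/4}=(\log N)^{-32A_d}$. By Proposition \ref{prop:angular} and the trivial bound,
\[
\Big|\sum_{n\in B_N}\alpha(n)e^{ih\arg(n)}\Big|\lesssim N\min\{1,|h|\eta^4\}\le N|h|^{1/2}\eta^2\qquad(h\ne0).
\]
Let $\phi$ be the average of the translates of $\one_{[s,s+\gamma)}$ by angles in $[0,\eta]$. It has mean $\gamma/2\pi$, and its other Fourier coefficients are $O(1/(\eta h^2))$. It agrees with $\one_{[s,s+\gamma)}$ outside two arcs of length $\eta$, and by \eqref{eq:lattice} these contain the arguments of $O(\eta N)$ points of $B_N$. Expanding $\phi$ in its Fourier series gives
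\[
\sum_{n\in K_{s,\gamma}(N)}\alpha(n)=\frac\gamma{2\pi}\sum_{n\in B_N}\alpha(n)+O(\eta N).
\]
By \eqref{eq:lattice}, $|K_{s,\gamma}(N)|=\frac\gamma{2\pi}|B_N|+O(\sqrt N)\gtrsim\gamma N$. After division by this cardinality, the two averages differ by $O(\eta/\gamma)=O((\log N)^{-31A_d})$.
\end{proof}

\section{Arithmetic Consequences}

\subsection{Residue Classes of \texorpdfstring{$\Omega$}{Omega}}
The equidistribution of $\Omega$ in residue classes, obtained in \cite{BG26}, now comes with a rate that is uniform in the modulus.

\begin{corollary}
Suppose that $L(N,\gamma)\ge L_0$. For all integers $q\ge2$ and $a$, the proportion of $n\in K_{s,\gamma}(N)$ with $\Omega(n)\equiv a\pmod q$ is $1/q+O(L(N,\gamma)^{-1/2})$.
\end{corollary}

\begin{proof}
For $0\le a<a'<q$, apply \eqref{eq:shift} with $b$ the indicator of the classes $a+1,\dots,a'$ modulo $q$. This shows that the proportions for $a$ and $a'$ differ by $O(L^{-1/2})$. The $q$ proportions sum to $1$.
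\end{proof}

\subsection{Equidistribution in Finite Groups}
The finite-group criterion of \cite{BG26} extends from the logarithmic range to the subpolynomial one.

\begin{corollary}
Let $\chi$ be a completely multiplicative map from $\Z[i]\setminus\{0\}$ to a finite abelian group $G$. Assume that $G$ is generated by the elements $a$ for which $\sum_{\chi(p)=a}\N(p)^{-1}=\infty$. If $(\gamma_N)$ is subpolynomial, then the distribution of $\chi$ on $K_{s,\gamma}(N)$ tends to the uniform distribution on $G$, uniformly in $s$ and in $\gamma\in[\gamma_N,2\pi]$.
\end{corollary}

\begin{proof}
Let $S_n$ be translation by $\chi(n)$. A measure that pretends to be invariant is preserved by a generating set of translations, so it is uniform. Apply Theorem \ref{thm:D}.
\end{proof}

\section{Concluding Remarks}

\noindent\textbf{The rate of shift invariance}\\
For $\gamma\ge\exp(-\sqrt{\log N})$, the bound in Theorem \ref{thm:B} is $O((\log\log N)^{-1/2})$. This order cannot be improved for the full disk. Indeed, the sum in that theorem is at least $\max_kp(B_N,k)$, and by the Hardy--Ramanujan theorem for $\Z[i]$ at least half of the mass lies on $O(\sqrt{\log\log N})$ values of $k$.

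\bigskip
\noindent\textbf{Polynomial widths}\\
For $\gamma=N^{-\delta}$ with $\delta$ small and fixed, Theorem \ref{thm:B} gives the bound $O((\log(1/\delta))^{-1/2})$ for large $N$. This does not tend to zero with $N$. The reason is that our argument uses primes larger than a power of $1/\gamma$, and in this regime their reciprocal-norm sum is bounded. The method therefore does not settle the first question in \cite[Section 5]{BG26}.

\end{document}
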